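# Finiteness and positivity of short star-products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nondegenerate short star-products depend on finitely many parameters for every finitely generated connected graded Poisson algebra with finitely many symplectic leaves. Etingof and Stryker proved this for conical symplectic singularities with reductive automorphism group. We then show that nondegeneracy cannot be dropped, even for hyperKähler cones. Finally, we show that every affine quiver variety has a unitary even short star-product.

## 1 Introduction

This paper determines how far the finiteness theorem for short star-products extends.

Let $A=\bigoplus_{d\ge0}A_d$ be a finitely generated commutative algebra with $A_0=\mathbb C$ and a Poisson bracket of degree $-2$, and put $X=\operatorname{Spec}A$. A star-product on $A$ is an associative product $a*b=ab+\sum_{k\ge1}C_k(a,b)$, where $C_k$ has degree $-2k$ and $C_1(a,b)-C_1(b,a)=\{a,b\}$. It is *short* if, for homogeneous $a,b$, the product $a*b$ has no terms of degree below $|\deg a-\deg b|$. It is *even* if $C_k(a,b)=(-1)^kC_k(b,a)$. A short star-product is *nondegenerate* if the constant term $\mathrm{CT}(a*b)$ is a nondegenerate form on each $A_d$.

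Beem, Peelaers and Rastelli [BPR] found these products in three-dimensional superconformal field theory. For hyperKähler cones, they predicted that even short star-products depend on finitely many parameters and that a positive one exists.

Etingof and Stryker [ES], using an idea of Kontsevich, identified nondegenerate short star-products with certain traces twisted by an automorphism $g$. They bounded the space of such traces when $g$ is semisimple and $X$ has finitely many symplectic leaves. Their treatment of the unipotent part of $g$ uses the Jacobson–Morozov lemma. Their main theorem [ES, Theorems 3.15, 3.16] therefore assumes that $X$ is a conical symplectic singularity with reductive automorphism group. Odaka [O] has since shown that every symplectic singularity has a hyperKähler cone structure, which brings one distinguished grading under that theorem. Traces in type A are studied in [EKRS], and degenerate ones in [FW].

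Our first result, Theorem 3.4, assumes only that $X$ has finitely many symplectic leaves. The dimension of the space of $g$-twisted traces is then bounded by a constant depending only on $A$, for all quantizations and all $g$. Hence nondegenerate short star-products depend on finitely many parameters. The grading and the automorphism group are arbitrary, and $X$ may be nonnormal or nonreduced.

The proof perturbs $g$ by a generic Hamiltonian flow and counts fixed points. For Poisson traces, finiteness is due to Etingof and Schedler [ESc], and a bound by the critical points of a generic Hamiltonian appears in [EGPRS]. Differentiating a twisted trace along a flow is suggested by [ES, Section 4.2].

Our second result is that the same statement without nondegeneracy is false. Every quantization of the singularity $xy=z^n$, $n\ge3$, carries a family of short star-products with infinitely many independent parameters (Theorem 3.5). Evenness does not restore a bound: a product of two $D_4$ singularities carries families of even short star-products of arbitrarily large dimension (Theorem 3.7).

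Our third result is the positivity prediction for all affine quiver varieties (Theorem 4.4). It also yields [ES, Conjecture 4.1] for a large class of them. The trace we use is the sphere trace of physics. Gaiotto [G] wrote it as an average over the complex gauge group and explained its positivity through half-densities on the quotient. It was constructed mathematically in [GHRWZ]. We follow Gaiotto's method, and add a proof of strict positivity and a reduction that covers the quivers for which the average diverges.

Two questions remain open here. The quantization in Theorem 3.7 varies with the family, and we do not know whether a *single* nonsimple quantization can carry infinitely many parameters of even short star-products. We also do not prove positivity for general hyperKähler cones.

Section 2 fixes notation. Section 3 contains the finiteness theorem and the counterexamples, and Section 4 treats existence.

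## 2 Preliminaries

### 2.1 Quantizations and twisted traces

We say that $X$ has *finitely many symplectic leaves* if $X_{\rm red}$ is a finite disjoint union of smooth connected locally closed subvarieties whose tangent spaces are spanned by the Hamiltonian vector fields.

A *quantization* is a filtered algebra $\mathbf A=\bigcup F_d\mathbf A$ with $\operatorname{gr}\mathbf A=A$ and an involution $s$ lifting $(-1)^d$, whose commutator $F_i\times F_j\to F_{i+j-2}$ induces the bracket. A *quantization map* is an $s$-equivariant filtered linear map $\phi\colon A\to\mathbf A$ with $\operatorname{gr}\phi=\mathrm{id}$. It defines the star-product $a*b=\phi^{-1}(\phi(a)\phi(b))$. This product is even if $\phi$ intertwines $\mathrm i^d$ with an antiautomorphism $\sigma$ of $\mathbf A$.

Let $g$ be a filtered automorphism of $\mathbf A$. A *$g$-twisted trace* is a linear functional $T$ with $T(ab)=T(b\,g(a))$. The kernel of the form $T(ab)$ is a two-sided ideal [ES, Lemma 3.1]. We call $T$ *nondegenerate* if this form is nondegenerate on every $F_d\mathbf A$.

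**Proposition 2.1** (Kontsevich; [ES, Propositions 3.3, 3.7]). *Nondegenerate short star-products on $A$ correspond bijectively to triples $(\mathbf A,g,T)$, where $g$ commutes with $s$ and $T$ is a nondegenerate $s$-invariant $g$-twisted trace with $T(1)=1$. Here $T=\mathrm{CT}\circ\phi^{-1}$, and $\phi(A_d)$ is the orthogonal complement of $F_{d-1}\mathbf A$ in $F_d\mathbf A$. The product is even if $g=s$ and $T$ is invariant under a filtered antiautomorphism $\sigma$ with $\operatorname{gr}\sigma=\mathrm i^d$ and $\sigma^2=s$.*

Let $\rho$ be an antilinear graded Poisson automorphism of $A$. A short star-product is *unitary* if it is $\rho$-invariant and $\mathrm{CT}(a*\rho(b))$ is a positive definite Hermitian form.

### 2.2 A test for shortness

Given $\phi$, put $\mathbf A^{\ge j}=\bigoplus_{d\ge j}\phi(A_d)$.

**Lemma 2.2.** *Suppose the degree $m_i$ symbols of elements $a_i\in F_{m_i}\mathbf A$ generate $A$. If $a_i\mathbf A^{\ge j}+\mathbf A^{\ge j}a_i\subset\mathbf A^{\ge j-m_i}$ for all $i,j$, then the star-product is short.*

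*Proof.* The space $F_m\mathbf A$ is spanned by monomials in the $a_i$ of degree at most $m$. So multiplication by $F_m\mathbf A$ on either side maps $\mathbf A^{\ge j}$ to $\mathbf A^{\ge j-m}$. ∎

## 3 Classification of short star-products

In Sections 3.1–3.3, $X$ has finitely many symplectic leaves.

### 3.1 Perturbing an automorphism

Choose homogeneous generators $x_1,\dots,x_k$ of $A$ of positive degree, so that $X\subset\mathbb C^k$. Let $W$ be the space of quadratic forms on $\mathbb C^k$, and put $r=\dim W$. Elements of $W$ restrict to elements of $A_{\ge2}$. Their differentials span the cotangent space of $\mathbb C^k$ at every nonzero point.

Let $\operatorname{Aut}_0(A)$ be the algebraic group of graded Poisson automorphisms. For $g\in\operatorname{Aut}_0(A)$ and $w\in W$, consider the automorphism $\gamma=\exp(t\{w,\cdot\})\circ g$ of $A[[t]]$. Let $\mathfrak p\subset A[[t]]$ be the ideal generated by the elements $x_j-\gamma(x_j)$. Put
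$$I_c(g,w)=\{f\in A:\ t^cf\in\mathfrak p+t^{c+1}A[[t]]\}.$$
These are ideals of $A$, and they increase with $c$.

**Lemma 3.1.** *For every $g$ there are $w$ and $c$ such that $I_c(g,w)$ has finite codimension.*

*Proof.* For $\eta=\sum\eta_iw_i\in W$, where the $w_i$ form a basis, write $D_\eta=\{\eta,\cdot\}$. Let $\mathfrak P\subset A[[\eta_1,\dots,\eta_r]]$ be generated by the elements $x_j-\exp(D_\eta)g(x_j)$. Let $Z\subset X\times W$ be the subscheme cut out by the lowest order terms in $\eta$ of the elements of $\mathfrak P$. Thus
$$\mathcal O(Z)=\operatorname{gr}_{(\eta)}\big(A[[\eta]]/\mathfrak P\big).$$

We claim that $\dim Z\le r$. This is clear for the part of $Z$ over $0\in X$. Now let $x\ne0$. Passing to an associated graded ring preserves the dimension of a Noetherian local ring, and $Z$ is conical in $\eta$. So it suffices to show that $A[[\eta]]/\mathfrak P$ has dimension at most $r$ at $(x,0)$.

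Extend the $D_{w_i}$ to vector fields on $\mathbb C^k$, and let $\Phi_\eta$ be the time one flow of $D_\eta$. It is holomorphic in $(y,\eta)$ near $(x,0)$ and preserves each leaf. Let $\bar g$ be the automorphism of $X$ given by $g$. Our local ring has the same completion as the analytic germ
$$\Lambda=\{(y,\eta)\in X\times W:\ \bar g\,\Phi_\eta(y)=y\}.$$

The formula for the derivative of the exponential gives, on $X$,
$$\partial_{\eta_i}(f\circ\Phi_\eta)=\{w_i(\eta),f\circ\Phi_\eta\},\qquad w_i(\eta)=\int_0^1w_i\circ\Phi_{\tau\eta}\,d\tau .$$
The differentials of the $w_i(\eta)$ span $T_y^*\mathbb C^k$ at $(y,\eta)=(x,0)$, and hence at all nearby points. Therefore $\eta\mapsto\Phi_\eta(y)$ is a submersion to the leaf of $y$.

Let $L$ be a leaf. If $\bar gL\ne L$, then $\Lambda\cap(L\times W)$ is empty. Otherwise it is the preimage of the diagonal under the submersion $(y,\eta)\mapsto(\bar g\Phi_\eta(y),y)$ to $L\times L$, so it has dimension $r$. There are finitely many leaves, so $\dim\Lambda\le r$. This proves the claim.

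Consequently the fiber $Z_w$ over a generic $w\in W$ is finite. If an element of $\mathfrak P$ has lowest order term $f(x,\eta)$ of degree $c$ in $\eta$, then substituting $\eta=tw$ shows that $f(x,w)\in I_c(g,w)$. So for large $c$, the ideal $I_c(g,w)$ contains the ideal of $Z_w$. ∎

**Lemma 3.2.** *There is a constant $m$ such that for every $g$, some $I_c(g,w)$ has codimension at most $m$.*

*Proof.* Let $S_n$ be the set of $g$ for which there exist $w\in W$, an integer $c\le n$, monic polynomials $q_i$ of degree at most $n$, and $h_{ij}\in A_{\le n}[t]$ with
$$t^cq_i(x_i)\equiv\sum_jh_{ij}\,(x_j-\gamma(x_j))\pmod{t^{c+1}},\qquad i=1,\dots,k.$$
By Chevalley's theorem, $S_n$ is constructible. The sets $S_n$ increase, and by Lemma 3.1 they cover $\operatorname{Aut}_0(A)$.

An irreducible complex variety is not a countable union of proper closed subsets. So Noetherian induction gives $S_n=\operatorname{Aut}_0(A)$ for some $n$. Since $q_i(x_i)\in I_c(g,w)$ for all $i$, we may take $m=n^k$. ∎

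### 3.2 A bound for twisted traces

**Proposition 3.3.** *Let $g$ be a filtered automorphism of a quantization $\mathbf A$. If $I_c(\operatorname{gr}g,w)$ has codimension $m$, then the space of $g$-twisted traces has dimension at most $m$.*

*Proof.* Let $b_1,\dots,b_m$ span $A$ modulo $I_c$. By the definition of $I_c$,
$$t^cA[[t]]\subset\sum_l\mathbb C\,t^cb_l+\mathfrak p+t^{c+1}A[[t]].$$
Iterating this inclusion and summing $t$-adically gives
$$t^cA[[t]]\subset\sum_l\mathbb C[[t]]\,b_l+\mathfrak p.\tag{3.1}$$

Let $R=\bigoplus_d\varepsilon^dF_d\mathbf A\subset\mathbf A[\varepsilon]$ be the Rees algebra. Then $R/\varepsilon R=A$ and $[R,R]\subset\varepsilon^2R$. Since $w\in A_{\ge2}$, it has a lift $\hat w\in R$ such that $h=\varepsilon^{-2}\hat w$ lies in $\mathbf A[\varepsilon]$. The automorphism $\Gamma=\exp(t\operatorname{ad}h)\circ g$ of $R[[t]]$ reduces to $\gamma$ modulo $\varepsilon$.

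Extend a $g$-twisted trace $T$ linearly over $\mathbb C[\varepsilon][[t]]$, and put
$$\widetilde T(a)=T(ae^{th})\in\mathbb C[\varepsilon][[t]],\qquad a\in R[[t]].$$
Then
$$\widetilde T(ab)=\widetilde T(b\,\Gamma(a)),\qquad\text{and}\qquad \partial_t\widetilde T(a)=\varepsilon^{-2}\widetilde T(a\hat w)\quad\text{for }a\in R.\tag{3.2}$$
We regard the values of $\widetilde T$ as elements of the field $\mathbb F=\mathbb C((t))((\varepsilon))$.

Let $T_1,\dots,T_{m+1}$ be $g$-twisted traces. Some nontrivial $\mathbb F$-linear combination $\Theta$ of the $\widetilde T_j$ vanishes on chosen lifts of $b_1,\dots,b_m$. We claim that $\Theta=0$.

Suppose not. The $\varepsilon$-adic valuations of the values of $\Theta$ are bounded below; let $e$ be the least one. The coefficient of $\varepsilon^e$ in $\Theta$ vanishes on $\varepsilon R[[t]]$. It therefore defines a nonzero $\mathbb C[[t]]$-linear map $A[[t]]\to\mathbb C((t))$. This map kills the $b_l$, and it kills $\mathfrak p$ by the first identity in (3.2). This contradicts (3.1).

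Thus the $\widetilde T_j|_R$ are linearly dependent over $\mathbb F$. Choose a relation $\sum c_j\widetilde T_j|_R=0$ with the fewest terms, and normalize one coefficient to be $1$. By the second identity in (3.2), differentiation gives the shorter relation $\sum(\partial_tc_j)\widetilde T_j|_R=0$. Hence all $c_j$ lie in $\mathbb C((\varepsilon))$.

Setting $t=0$ now gives $\sum c_j(\varepsilon)T_j(a)=0$ for all $a\in\mathbf A$. The coefficient of $\varepsilon^0$ is a nontrivial relation among the $T_j$ over $\mathbb C$. ∎

### 3.3 The finiteness theorem

**Theorem 3.4.** *Suppose $X=\operatorname{Spec}A$ has finitely many symplectic leaves. There are constants $m$ and $d_0$, depending only on $A$, with the following properties.*

1. *For every quantization $\mathbf A$ and every filtered automorphism $g$, the space $HH_0(\mathbf A,\mathbf Ag)^*$ of $g$-twisted traces has dimension at most $m$.*
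2. *The nondegenerate short star-products with a given restriction to $A_{\le d_0}\otimes A_{\le d_0}$ are parametrized by a subset of an affine space of dimension less than $m$.*

*In particular, nondegenerate short star-products on $A$ depend on finitely many parameters.*

*Proof.* Part 1 follows from Lemma 3.2 and Proposition 3.3.

For part 2, present $A$ as a quotient of the free associative algebra on the $x_i$. Let $d_0$ bound the degrees of the generators and of a finite set of homogeneous defining relations. Lifts of these relations are defining relations for any quantization.

Suppose two nondegenerate short star-products $*$ and $*'$ agree on $A_{\le d_0}\otimes A_{\le d_0}$. Then $x_i\mapsto x_i$ extends to an isomorphism of quantizations $(A,*)\to(A,*')$. The element $g(x_i)$ is determined by the identity $\mathrm{CT}(x_i*b)=\mathrm{CT}(b*g(x_i))$ for $\deg b\le\deg x_i$. So this isomorphism intertwines the two twisting automorphisms. By Proposition 2.1, $*'$ is determined by a $g$-twisted trace on $(A,*)$ with $T(1)=1$, and part 1 applies. ∎

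### 3.4 Degenerate star-products in type A

Let $A=\mathbb C[x,y,z]/(xy-z^n)$, with $\deg x=\deg y=n$ and $\deg z=2$. Its quantizations are the algebras $\mathbf A_P$ with generators $u,v,z$ and relations
$$zu=u(z+1),\qquad vz=(z+1)v,\qquad uv=P(z),\qquad vu=P(z+1),$$
where $P$ is monic of degree $n$ (see [EKRS]). After shifting $z$, we may assume that $P(0)=0$.

**Theorem 3.5.** *Let $n\ge3$ and let $P$ be arbitrary. There are $\ell_0\ge1$ and countable sets $E_\ell\subset\mathbb C$ with the following property. For every sequence $(c_\ell)_{\ell\ge\ell_0}$ with $c_\ell\notin E_\ell$, there is a short star-product defining $\mathbf A_P$ such that*
$$z*z^{2\ell}=z^{2\ell+1}+c_\ell z^{2\ell}\qquad\text{for all }\ell\ge\ell_0 .$$

*Proof.* Let $Q$ be a monic quadratic divisor of $P$ with $Q(0)=0$, and put
$$q_\ell(z)=Q(z)Q(z-1)\cdots Q(z-\ell+1).$$
Choose $\ell_0\ge1$ so that $P(z+k)$ is coprime to $Q(z-\ell)$ for all $k\ge1$ and $\ell\ge\ell_0$. We need numbers $c_{\ell,k}$, for $\ell,k\ge0$, such that
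$$P(z+k)(z-c_{\ell,k})\in\mathbb C\cdot(z-c_{\ell,k-1})+\big(Q(z-\ell)\big)\qquad(k\ge1).\tag{3.3}$$

For $\ell<\ell_0$, take $c_{\ell,k}=\ell$. This works because $z-\ell$ spans an ideal of $\mathbb C[z]/(Q(z-\ell))$.

For $\ell\ge\ell_0$, put $c_{\ell,0}=c_\ell$. Multiplication by $P(z+k)$ permutes the lines in this two-dimensional algebra. So (3.3) determines the $c_{\ell,k}$ recursively, unless the line of constants is reached. For each $k$, that excludes at most one value of $c_\ell$.

Define monic polynomials $p_{k,2\ell}=q_\ell$ and $p_{k,2\ell+1}=(z-c_{\ell,k})q_\ell$, and set
$$\phi(x^kz^j)=u^kp_{k,j}(z),\qquad\phi(y^kz^j)=p_{k,j}(z)v^k .$$
This is a quantization map. Let $U_{k,j}$ be the span of the $p_{k,i}$ with $i\ge j$. Then $U_{k,2\ell}$ is the ideal $(q_\ell)$, and $u^kU_{k,j}\subset\mathbf A^{\ge nk+2j}$.

We verify the hypothesis of Lemma 2.2. Let $a=u^kf(z)$ with $f\in U_{k,j}$, and put $\ell=\lfloor j/2\rfloor$, so that $q_\ell$ divides $f$.

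- Both $za=u^k(z+k)f$ and $az=u^kzf$ lie in $u^kU_{k,j-1}$.
- We have $ua=u^{k+1}f(z)$ and $au=u^{k+1}f(z+1)$. Both polynomials are divisible by $q_{\ell-1}$ (read $q_{-1}=1$), so they lie in $U_{k+1,j-3}$. Since $n\ge3$, we have $n(k+1)+2(j-3)\ge nk+2j-n$.
- For $k\ge1$, we have $va=u^{k-1}P(z+k)f(z)$ and $av=u^{k-1}P(z)f(z-1)$. The first polynomial lies in $U_{k-1,j}$ by (3.3). The second is divisible by $Q(z)q_\ell(z-1)=q_{\ell+1}$, so it also lies in $U_{k-1,j}$.

The remaining cases follow by applying the antiautomorphism that exchanges $u$ and $v$ and fixes $z$, since it preserves each $\phi(A_d)$. So the star-product is short. Finally, $\phi(z)=z$ and $zp_{0,2\ell}=p_{0,2\ell+1}+c_\ell p_{0,2\ell}$. ∎

### 3.5 The even case

**Proposition 3.6.** *If $\mathbf A$ is a simple algebra, then every even short star-product defining $\mathbf A$ is nondegenerate.*

*Proof.* Evenness and shortness imply that $\mathrm{CT}$ is an $s$-twisted trace. By shortness, an element of $A_d$ orthogonal to $A_d$ is orthogonal to all of $A$. It therefore lies in a proper two-sided ideal, and so vanishes. ∎

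Thus Theorem 3.4 covers all even short star-products on simple quantizations. Nonsimple quantizations behave differently.

**Theorem 3.7.** *Let $X=(\mathbb C^2/Q_8)\times(\mathbb C^2/Q_8)$, where $Q_8$ is the quaternion group. For every $n\ge2$, some quantization of $X$ carries a family of pairwise distinct even short star-products depending polynomially on a point of $\mathbb C^{n^2-1}$.*

*Proof.* Let $U_N$ be the quotient of $U(\mathfrak{sl}_2)$ by the central character of the irreducible representation $\mathbb C^N$. It quantizes $\mathbb C^2/\pm1$. As a $PGL_2$-module, $U_N=\bigoplus_{j\ge0}V_j$, where $V_j$ has dimension $2j+1$ and degree $2j$. This decomposition defines an even short star-product [ES, Example 3.10]. The kernel of $U_N\to\operatorname{End}\mathbb C^N$ is $K_N=\bigoplus_{j\ge N}V_j$.

Let $\Gamma=Q_8/\pm1\subset PGL_2$. Then $U_N^\Gamma$ quantizes $\mathbb C^2/Q_8$, whose coordinate ring is generated in degrees $4$ and $6$. Moreover,
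$$\dim V_j^\Gamma=\tfrac14\big(2j+1+3(-1)^j\big).$$

Put $\mathbf A=U_{2n}^\Gamma\otimes U_4^\Gamma$ and $d=4n$. The tensor product decomposition $\mathbf A=\bigoplus\mathbf A_j$ defines an even short star-product. Consider the two-sided ideals
$$K'=K_{2n}^\Gamma\otimes U_4^\Gamma,\qquad K=K'+U_{2n}^\Gamma\otimes K_4^\Gamma .$$
Both are sums of their homogeneous components. The ideal $K'$ lies in degrees at least $d$, and $K'_d=V_{2n}^\Gamma\otimes1$ has dimension $n+1$. The ideal $K$ contains $\mathbf A_j$ for all $j>d+4$, and $\mathbf A_{d+4}/K_{d+4}=V_{2n-1}^\Gamma\otimes V_3^\Gamma$ has dimension $n-1$.

Take any $\psi\in\operatorname{Hom}(\mathbf A_{d+4}/K_{d+4},K'_d)$, and extend it by zero to the other degrees. Replace $\phi$ by $(1+\psi)\phi$. Since $\psi$ lowers degree by $4$, it commutes with $\sigma$, so the new product is even.

Let $\mathbf B^{\ge j}$ be the new decreasing filtration. It equals $\mathbf A^{\ge j}$ unless $d<j\le d+4$. Since $\psi$ kills $K$, we always have $K\cap\mathbf A^{\ge j}\subset\mathbf B^{\ge j}$.

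Let $a$ be a generator of degree $e\in\{4,6\}$, and let $b\in\mathbf A_j$. We check that $a(b+\psi b)\in\mathbf B^{\ge j-e}$. Multiplication on the right is treated in the same way.

- If $j>d+4$, then $\psi b=0$ and $b\in K$. So $ab\in K\cap\mathbf A^{\ge j-e}\subset\mathbf B^{\ge j-e}$.
- If $j\le d+4$, then $j-e\le d$, so $\mathbf B^{\ge j-e}=\mathbf A^{\ge j-e}$. This space contains $ab$. It also contains $a\psi(b)$, which lies in $K'\subset\mathbf A^{\ge d}$.

By Lemma 2.2, the new product is short.

If $\psi$ and $\psi'$ give the same product, then $(1+\psi')(1+\psi)^{-1}$ is an algebra automorphism of $\mathbf A$. It fixes the generators, so $\psi=\psi'$. ∎

## 4 Existence of unitary short star-products

### 4.1 Averaging over the gauge group

Let $G$ be a connected reductive group with maximal compact subgroup $G_c$. Let $N$ be a representation with $G_c$-invariant Hermitian metric and orthonormal coordinates $z_j$. Let $\mu\colon T^*N\to\mathfrak g^*$ be the moment map. We make two assumptions.

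**(a)** For every nonzero $H$ in the real span of the cocharacters of a maximal torus, $\sum_\nu|\nu(H)|>\sum_\alpha|\alpha(H)|$. Here $\nu$ runs over the weights of $N$ with multiplicity, and $\alpha$ runs over all roots.

**(b)** The scheme $\mu^{-1}(0)$ is reduced and irreducible.

Put $A=\mathcal O(\mu^{-1}(0))^G$. Let $\mathcal D$ be the Weyl algebra of $N$, with $\deg z_j=\deg\partial_j=1$. For $\lambda\in(\mathfrak g^*)^G$, put
$$\hat\mu(\xi)=-\sum_j(\xi z)_j\partial_j-\tfrac12\operatorname{tr}_N\xi,\qquad\mathbf A_\lambda=\mathcal D^G\Big/\Big(\sum_{\xi\in\mathfrak g}(\hat\mu(\xi)-\lambda(\xi))\mathcal D\Big)^G .$$
Since $G$ is reductive, there is a natural surjection $A\to\operatorname{gr}\mathbf A_\lambda$.

Call $\lambda$ *imaginary* if $\lambda=\mathrm i\sum\zeta_l\,d\chi_l$ for characters $\chi_l$ of $G$ and real numbers $\zeta_l$. Fix such a $\lambda$, and let $\chi=\prod|\chi_l|^{-2\mathrm i\zeta_l}$.

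Let $\mathcal S$ be the Schwartz space of $N$, and put $\Omega=e^{-|z|^2}$. The algebra $\mathcal D$ acts on $\mathcal S$ by holomorphic differential operators. The group $G$ acts on $L^2(N)$ unitarily by $(\pi(g)f)(z)=|\det g|^{-1}f(g^{-1}z)$. Define
$$\Psi_f=\int_G\chi(g)\,\pi(g)f\,dg,\qquad(f,h)=\int_N\Psi_f\,\bar h .$$

**Lemma 4.1.** *The double integral $(f,h)$ converges absolutely and defines a continuous nonnegative Hermitian form on $\mathcal S$. The group $G$ acts properly on a dense Zariski open set $N^\circ$, which has a smooth quotient map to a smooth variety.*

*Proof.* Let $\|f\|=\sup|f(z)|(1+|z|^2)^{2\dim N}$. For real $\nu$,
$$\int_{\mathbb C}e^{-\nu}(1+e^{-2\nu}|z|^2)^{-2}(1+|z|^2)^{-2}\le\pi e^{-|\nu|}.$$
So for $g\in G_ce^HG_c$,
$$\int_N|\pi(g)f|\,|h|\le C\|f\|\|h\|\,e^{-\sum|\nu(H)|}.$$
In these coordinates, Haar measure has density $\prod_{\alpha>0}\sinh^2\alpha(H)\le e^{\sum_\alpha|\alpha(H)|}$. Convergence and continuity now follow from (a).

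In particular, for almost every $z$ the positive function $g\mapsto(\pi(g)\Omega)(z)$ is integrable. Under left translation by the stabilizer of $z$, it is multiplied by a positive character. Integrability forces this character to be trivial and the stabilizer to be compact, hence finite. Rosenlicht's theorem on generic quotients then gives $N^\circ$, after shrinking.

Choose $\beta\ge0$ on $N^\circ$ with $\int_G\beta(g^{-1}z)\,dg=1$, and insert this integral into $(f,h)$. Substitute $z\mapsto gz$ and use $\Psi_f(gz)=\chi(g)|\det g|^{-1}\Psi_f(z)$. The result is
$$(f,h)=\int_N\beta\,\Psi_f\overline{\Psi_h},$$
which is Hermitian and nonnegative. ∎

### 4.2 Strict positivity

Let $a^\dagger$ denote the formal adjoint of $a\in\mathcal D$. It is an antiholomorphic operator, so it commutes with $\mathcal D$. Let $\rho$ be the antilinear automorphism of $\mathcal D$ given by $\rho(z_j)=-\partial_j$ and $\rho(\partial_j)=z_j$. Then $\rho^2=s$ and $a^\dagger\Omega=\rho(a)\Omega$. The map $\rho$ commutes with $G_c$, so it preserves $\mathcal D^G$. It induces the standard quaternionic structure on $A$.

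For $a\in\mathcal D^G$ we have $(af,h)=(f,a^\dagger h)$. Define $T(a)=(a\Omega,\Omega)$ on $\mathcal D^G$. Then
$$T(ab)=(b\Omega,\rho(a)\Omega)=(b\,\rho(a)^\dagger\Omega,\Omega)=T(b\,s(a)),\qquad T(\rho(a))=\overline{T(a)}.\tag{4.1}$$
Thus $T$ is an $s$-twisted trace, and the form $T(a\rho(b))$ is Hermitian and nonnegative. By the Cauchy–Schwarz inequality, the kernel of the form $T(ab)$ is the ideal
$$J=\{a\in\mathcal D^G:(a\Omega,a\Omega)=0\}.$$

**Lemma 4.2.** *The symbol of every element of $J$ vanishes on $\mu^{-1}(0)$.*

*Proof.* Let $a\in J$. We first show that $(af,h)=0$ for all $f,h\in\mathcal S$. The space $\mathcal D\Omega=\mathbb C[z,\bar z]\Omega$ is dense in $\mathcal S$, so we may take $f=b\Omega$ with $b\in\mathcal D$. Averaging over $G_c$ does not change $(af,h)$, so we may assume that $b\in\mathcal D^G$. Then $ab\in J$, and the assertion follows from the Cauchy–Schwarz inequality.

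This description of $J$ shows that it is stable under dilations of $N$. We may therefore assume that $a$ is homogeneous for dilations. Its symbol is then its principal symbol as a differential operator.

For $f\in C_c^\infty(N^\circ)$, the function $\Psi_f$ is smooth on $N^\circ$, and $a\Psi_f=\Psi_{af}=0$. Given $z_0\in N^\circ$, choose $f$ supported near $z_0$ with $\Psi_f(z_0)\ne0$. Let $S$ be the pullback of a holomorphic function defined near the image of $z_0$ in the quotient. Then $\Psi_{e^{\tau S}f}=e^{\tau S}\Psi_f$, so $a(e^{\tau S}\Psi_f)=0$ for all $\tau$.

The leading coefficient in $\tau$ shows that the symbol of $a$ vanishes at $(z_0,dS(z_0))$. Such points fill $\mu^{-1}(0)\cap T^*N^\circ$, which is dense in $\mu^{-1}(0)$ by (b). ∎

**Theorem 4.3.** *Assume (a) and (b), and let $\lambda$ be imaginary. Then $\operatorname{gr}\mathbf A_\lambda=A$, and $T$ defines a unitary short star-product for the quantization $\mathbf A_\lambda$. This product is even if $\lambda=0$.*

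*Proof.* Differentiate the identity $(\pi(g)f,h)=\chi(g)^{-1}(f,h)$ and take the part that is complex linear in $\xi$. This gives $(\hat\mu(\xi)f,h)=\lambda(\xi)(f,h)$. Hence $\mathcal D^G/J$ is a quotient of $\mathbf A_\lambda$.

By Lemma 4.2 and (b), the composite of the surjections
$$A\to\operatorname{gr}\mathbf A_\lambda\to\operatorname{gr}(\mathcal D^G/J)$$
is injective. So both maps are isomorphisms, and $T(a\rho(b))$ is positive definite on $\mathbf A_\lambda$. Since $\rho$ preserves the filtration, $T$ is nondegenerate. After normalizing $T(1)=1$, Proposition 2.1 and (4.1) give a unitary short star-product.

Let $\lambda=0$. Then $\chi=1$ and $\Omega$ is real, so $T$ is invariant under the antiautomorphism $z_j\mapsto z_j$, $\partial_j\mapsto-\partial_j$. It is also invariant under conjugation by the rotation $z\mapsto\mathrm iz$, which fixes $\Omega$ and commutes with $G$. The composite is the antiautomorphism $\sigma$ with $\sigma(z_j)=\mathrm iz_j$ and $\sigma(\partial_j)=\mathrm i\partial_j$. By Proposition 2.1, the product is even. ∎

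### 4.3 Quiver varieties

Fix a quiver and a dimension vector $\mathbf v$. Take $N$ to be the space of representations of dimension $\mathbf v$, and $G=\prod GL(v_i)/\mathbb C^\times$. The affine quiver variety is $X(\mathbf v)=(\mu^{-1}(0)/\!/G)_{\rm red}$. Framed quiver varieties are included, by adding a vertex of dimension $1$.

Let $\Sigma_0$ be the set of dimension vectors of simple modules over the preprojective algebra. Put
$$(\mathbf b,\mathbf c)=2\sum_ib_ic_i-\sum_{i\to j}(b_ic_j+b_jc_i).$$
We use the following results of Crawley-Boevey.

- If $\mathbf v\in\Sigma_0$, then (b) holds, and $(\mathbf b,\mathbf v-\mathbf b)\le-2$ whenever $0<\mathbf b<\mathbf v$ [CB1, Theorems 1.2, 5.6].
- For any $\mathbf v$, taking direct sums gives an isomorphism $\prod_lS^{m_l}X(\mathbf v_l)\to X(\mathbf v)$ for suitable $\mathbf v_l\in\Sigma_0$ and $m_l\ge1$ [CB2, Theorem 1.1]. This isomorphism is Poisson [BS].

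**Theorem 4.4.** *Every affine quiver variety has a unitary even short star-product.*

*Proof.* Suppose first that $\mathbf v\in\Sigma_0$. Let $H$ be real diagonal and not scalar. Let $\mathbf b(\tau)$ count, at each vertex, the eigenvalues of $H$ that exceed $\tau$. Using $|h-h'|=\int|1_{h>\tau}-1_{h'>\tau}|\,d\tau$, we get
$$\sum_\nu|\nu(H)|-\sum_\alpha|\alpha(H)|=-\int_{\mathbb R}\big(\mathbf b(\tau),\mathbf v-\mathbf b(\tau)\big)\,d\tau>0 .$$
So (a) holds, and Theorem 4.3 applies with $\lambda=0$.

In general, the direct sum isomorphism respects the gradings and the quaternionic structures. Shortness, evenness and unitarity pass to tensor products and to invariants under permutations of equal factors. ∎

Recall that the quantizations of a conical symplectic singularity are parametrized by $\mathfrak P/\mathsf W$, where $\mathsf W$ is the Namikawa Weyl group [L2]. The even ones are those with $-\lambda\in\mathsf W\lambda$. "Weil generic" means outside a countable union of hypersurfaces.

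**Corollary 4.5.** *Suppose $\mathbf v\in\Sigma_0$ has a coordinate equal to $1$. Then [ES, Conjecture 4.1] holds for $X(\mathbf v)$. That is, a Weil generic $s$-twisted trace on a Weil generic quantization is nondegenerate, and the same holds for $\sigma$-invariant traces on even quantizations.*

*Proof.* The variety $X(\mathbf v)$ is resolved by a smooth Nakajima variety $Y$, and $\mathfrak P=H^2(Y,\mathbb C)$. The parameter of $\mathbf A_\lambda$ is the image of $\lambda$ under the Kirwan map [L1, Section 5], and this map is surjective [MN]. For each $\lambda$, it suffices to find one nondegenerate trace of the required kind.

Let $\mathfrak l\subset(\mathfrak g^*)^G$ be a subspace defined over $\mathbb Q$. The existence of such a trace on $\mathbf A_\lambda$ is invariant under $\operatorname{Aut}(\mathbb C/\overline{\mathbb Q})$. This group acts transitively on the points of $\mathfrak l$ with algebraically independent coordinates, and some of these points are imaginary. Taking $\mathfrak l=(\mathfrak g^*)^G$ and applying Theorem 4.3 proves the first assertion.

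The even locus is a finite union of such subspaces $\mathfrak l$. Let $\lambda\in\mathfrak l$ be imaginary. The antiautomorphism $\sigma$ is unique [ES, Remark 2.10], so $\rho\sigma\rho^{-1}=\sigma^{-1}$. For $a\ne0$ and $b=\sigma^{-1}(a)$, we obtain
$$T\big(\sigma(a\rho(a))\big)=T(\rho(b)s(b))=T(b\rho(b))>0.$$
Thus $T+T\circ\sigma$ is a $\sigma$-invariant $s$-twisted trace which is positive, and hence nondegenerate. ∎
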